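\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\be}{\mathbf e}
\newcommand{\bV}{\mathbf V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
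\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title[Exact growth of harmonic functions in slit domains]{Exact growth of harmonic functions\\ in Lipschitz and $C^1$ slit domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We measure how far a positive harmonic function departs from square-root growth at the edge of a curved Lipschitz slit, with no restriction on the Lipschitz constant. The logarithm of the correction is an explicit signed integral over the edge, plus a term comparable to an $H^{1/2}$-type energy of the slit, up to an error that is quadratic in the edge. For edges satisfying an integral Dini condition, this gives a necessary and sufficient condition for the Hopf--Ole\u{\i}nik lemma. For $C^1$ slits with modulus $\omega$, we find the best constant in the known correction factor $\exp(\pm C\int\omega(s)\,ds/s)$. The Dini condition is the exact threshold in dimensions $n\ge3$, while the square Dini condition is the exact threshold for straight edges. We also prove an exact asymptotic formula in every $C^1$ slit domain, with no condition on $\omega$.
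\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A positive harmonic function that vanishes on a smooth hypersurface with boundary grows like the square root of the distance as one moves away from the edge. Domingo-Pasarin, Hidalgo-Palencia, Mart\'inez and Torres-Latorre \cite{DHMT} have treated hypersurfaces that are only $C^1$, with modulus $\omega$. They show that the growth between two scales $\rho<r$ differs from the square root by at most a factor $\exp(\pm C\int_\rho^r\omega(s)\,ds/s)$. They ask which slits preserve the square root, and what replaces it otherwise. They also expect the Dini condition to be necessary, and they leave open the existence of an asymptotic profile, even under that condition.

In this paper we identify the correction. The edge and the rest of the slit play different roles. The edge contributes a signed term of first order. The bending of the slit contributes at second order, always makes the solution smaller, and is measured from both sides by an explicit energy. This description requires neither $C^1$ regularity nor a small Lipschitz constant.

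\subsection{Main results}

Let $n\ge2$. We write $x=(y,z)$, with $y\in\R^{n-2}$ and $z=x_{n-1}+ix_n\in\mathbb C=\R^2$, and we set $\be=e_{n-1}$. A \emph{Lipschitz slit domain} is a set $\Omega=\R^n\setminus\cS$, where
\[
\cS=\{x_{n-1}\le\gamma(y),\ x_n=\Gamma(y,x_{n-1})\}
\]
and $\gamma,\Gamma$ are $L$-Lipschitz functions vanishing at the origin. Its edge is the graph $z=\zeta(y)$ of
\[
\zeta(y)=\gamma(y)+i\,\Gamma(y,\gamma(y)).
\]
As in \cite{DHMT}, $\Omega$ has \emph{$C^1$-modulus $\omega$ at $0$} if $|\nabla\gamma|,|\nabla\Gamma|\le\omega(r)$ a.e.\ in the balls of radius $r$ about the origin, for small $r$. Here $\omega$ is continuous and increasing, and $\omega(0)=0$. The flat slit $\gamma=\Gamma=0$ is denoted by $\cH$, and $U_0=\Re\sqrt z$.

By a \emph{solution} we mean a harmonic function in $\Omega\cap B_1$ that vanishes continuously on $\cS\cap B_1$. The \emph{loss} of a positive solution between two scales is
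\[
\cG(\rho,r)=\log\frac{u(r\be)}{\sqrt r}-\log\frac{u(\rho\be)}{\sqrt\rho}.
\]
By Harnack's inequality, using another non-tangential direction changes $\cG$ by a bounded amount. For positive solutions, the two main theorems of \cite{DHMT} amount to
\begin{equation}\label{eq:old}
|\cG(\rho,r)|\le C+C\int_\rho^r\omega(s)\,\frac{ds}s .
\end{equation}

We now introduce the quantities that determine $\cG$. Write $w=(y,s)$ for points of $\R^{n-1}_+=\R^{n-2}\times(0,\infty)$. An \emph{extension of the edge} is a Lipschitz map $V:\overline{\R^{n-1}_+}\to\mathbb C$ with
\[
V(y,0)=\zeta(y),\qquad |\partial_sV|\le\tfrac12 .
\]
The simplest choice is $V(y,s)=\zeta(y)$. The inclination of the slit, as seen from $V$, is
\begin{equation}\label{eq:theta}
\theta(w)=\arctan\frac{h(w)}s,\qquad h(w)=\Im V(w)-\Gamma\big(y,\Re V(w)-s\big).
\end{equation}
Fix once and for all a probability density $\eta\in C_c^\infty(\R^{n-1}_+\cap\{1<|w|<2\})$. The mean direction of the slit at scale $r$ is described by
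\[
\theta_*(r)=\int\eta(w)\,\theta(rw)\,dw,\qquad \nu(r)=e^{i\theta_*(r)} .
\]
With $w$ ranging over $\R^{n-1}_+$, and the dot denoting the scalar product of $\R^2$, set
\begin{align*}
\cL(\rho,r)&=\frac1{|\Sp^{n-2}|}\int_{\rho<|y|<r}\frac{\nu(|y|)\cdot\zeta(y)}{|y|^{n-1}}\,dy,
\qquad
\cN(\rho,r)=\int_{\rho<|w|<r}\frac{|\nabla V(w)|^2}{|w|^{n-1}}\,dw,\\
\cW(\rho,r)&=\int_{\rho<|w|<r}\frac{s}{|w|^{n-1}}\int_{|w'-w|<s/2}\frac{|\theta(w)-\theta(w')|^2}{|w-w'|^n}\,dw'\,dw .
\end{align*}
If the edge is straight ($\zeta=0$), which is always the case when $n=2$, one can take $V=0$, and then $\cL=\cN=0$.

\begin{theorem}[Two-sided estimate for the loss]\label{th:main}
Let $\Omega$ be a Lipschitz slit domain with any constant $L$, let $V$ be an extension of its edge, and let $u$ be a positive solution. There are $c,C,r_0>0$, depending only on $n$, $L$ and $\|\nabla V\|_\infty$, such that for $0<\rho<r<r_0$,
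\begin{equation}\label{eq:main}
c\,\cW-C(1+\cN)\ \le\ \cG-\cL\ \le\ C\,\cW+C(1+\cN),
\end{equation}
where all four quantities are evaluated at $(\rho,r)$. If $\cW(0,1)+\cN(0,1)<\infty$, then for some $a>0$,
\begin{equation}\label{eq:asym}
u(x)=a\,e^{-\cL(|x|,1)}\Big(\big|\Re\sqrt{z/\nu(|x|)}\big|+o(|x|^{1/2})\Big)\qquad\text{as }x\to0 .
\end{equation}
\end{theorem}

Since the same energy appears on both sides of \eqref{eq:main}, we obtain a characterization. It applies whenever
\begin{equation}\label{eq:diniedge}
\int_{|y|<1}\frac{|\zeta(y)|}{|y|^{n-1}}\,dy<\infty .
\end{equation}
This condition concerns the edge alone. It is void for $n=2$, and it holds if $|\zeta(y)|\le|y|\,\omega(|y|)$ with $\omega$ Dini.

\begin{corollary}[Criterion for the Hopf--Ole\u{\i}nik lemma]\label{cor:hopf}
Let $\Omega$ be a Lipschitz slit domain satisfying \eqref{eq:diniedge}, and let $u$ be a positive solution. Set $q(y,s)=\Gamma(y,-s)/s$ and $Q=\{w:|w|<1,\ s>2|\zeta(y)|\}$. If
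\begin{equation}\label{eq:criterion}
\iint_{\substack{w,w'\in Q\\ |w-w'|<s/2}}\frac{|q(w)-q(w')|^2}{|w-w'|^n}\,\frac{s}{|w|^{n-1}}\,dw'\,dw<\infty,
\end{equation}
then $u(x)=a\,|\Re\sqrt{z/\nu(|x|)}|+o(|x|^{1/2})$ with $a>0$, and $u(\rho\be)$ is comparable to $\sqrt\rho$. If \eqref{eq:criterion} fails, then $u(x)=o(|x|^{1/2})$.
\end{corollary}

For $C^1$ slits we obtain the sharp form of \eqref{eq:old}. Let $\kappa_2=0$ and $\kappa_n=|\Sp^{n-3}|/|\Sp^{n-2}|$ for $n\ge3$, so that $\kappa_3=1/\pi$.

\begin{corollary}[Best constant and exact thresholds]\label{cor:C1}
Let $\Omega$ have $C^1$-modulus $\omega$ at $0$, and let $u$ be a positive solution. For $0<\rho<r<r_0(n,\omega)$ and with $C=C(n)$,
\begin{equation}\label{eq:C1}
\Big|\,\cG(\rho,r)-\frac1{|\Sp^{n-2}|}\int_{\rho<|y|<r}\frac{\gamma(y)}{|y|^{n-1}}\,dy\,\Big|\le C+C\int_\rho^r\omega(s)^2\,\frac{ds}s .
\end{equation}
In particular, $|\cG(\rho,r)|\le C+\int_\rho^r(\kappa_n\omega+C\omega^2)\,ds/s$. Moreover:
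\begin{enumerate}
\item[(i)] If $\int_0\omega^2\,ds/s<\infty$, then for some $a>0$,
\[
u(x)=a\exp\Big(-\frac1{|\Sp^{n-2}|}\int_{|x|<|y'|<1}\frac{\gamma(y')}{|y'|^{n-1}}\,dy'\Big)\big(U_0(x)+o(|x|^{1/2})\big).
\]
\item[(ii)] If $n\ge3$ and $\int_0\omega\,ds/s=\infty$, then for each sign there is a slit with modulus $\omega$ for which $\cG(\rho,r)\sim\pm\kappa_n\int_\rho^r\omega\,ds/s$ as $\rho\to0$. Thus $\kappa_n$ is optimal, and each of the bounds $u(\rho\be)\ge c\sqrt\rho$ and $u(\rho\be)\le C\sqrt\rho$ holds for all slits with modulus $\omega$ if and only if $\omega$ is Dini.
\item[(iii)] For $n\ge2$, the bound $u(\rho\be)\ge c\sqrt\rho$ holds for all slits with modulus $\omega$ and a straight edge if and only if $\int_0\omega^2\,ds/s<\infty$.
\end{enumerate}
\end{corollary}

By (iii), the quadratic error in \eqref{eq:C1} cannot be omitted. It is unbounded for the moduli $|\log s|^{-\eps}$ with $\eps\le\frac12$, which are among those that motivate \cite{DHMT}. The next result covers every modulus. It involves functions $\Lambda_k$, constructed in Section~\ref{sec:series} by solving a sequence of linear problems in the flat domain $\R^n\setminus\cH$. Each $\Lambda_k$ is homogeneous of degree $k$ in the perturbation of the Laplacian caused by flattening $\cS$.

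\begin{theorem}[Asymptotics in every $C^1$ slit domain]\label{th:series}
Let $\Omega$ have any $C^1$-modulus $\omega$ at $0$. The series $\Lambda(\rho)=\sum_{k\ge1}\Lambda_k(\rho)$ converges absolutely for small $\rho$, and every solution satisfies
\[
u(x)=e^{-\Lambda(|x|)}\big(a\,U_0(x)+o(|x|^{1/2})\big)\qquad\text{as }x\to0,
\]
with $a\in\R$, and $a>0$ if $u$ is positive. If $\int_0\omega^{m+1}\,ds/s<\infty$ for an integer $m\ge0$, then $\Lambda$ can be replaced by $\Lambda_1+\dots+\Lambda_m$.
\end{theorem}

Hence a $C^1$ slit preserves square-root growth exactly when $\Lambda$ is bounded. For $\omega(s)=|\log s|^{-\eps}$, the first $\lfloor1/\eps\rfloor$ terms suffice.

Finally, the same rate governs the problem with a right-hand side and boundary data.

\begin{theorem}[Boundary growth]\label{th:inhom}
Let $\Omega$ be a Lipschitz slit domain, and let $M(s)=u_+(s\be)$ for a positive solution $u_+$. Let $u\in H^1(B_1)\cap C(B_1)$ satisfy $-\Delta u=f$ in $\Omega\cap B_1$ and $u=g$ on $\cS\cap B_1$, where $f\in L^p$ and $p>n/2$. Set
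\[
K(s)=\|g-g(0)\|_{L^\infty(\cS\cap B_s)}+s^{2-n/p}\|f\|_{L^p(B_s)} .
\]
Then, for $0<\rho<r<r_0(n,L)$ and with $C=C(n,L,p)$,
\[
\frac{\|u-g(0)\|_{L^\infty(B_\rho)}}{M(\rho)}\le C\Big(\frac{\|u-g(0)\|_{L^\infty(B_r)}}{M(r)}+\int_\rho^r\frac{K(s)}{M(s)}\,\frac{ds}s\Big).
\]
\end{theorem}

Together with Corollary~\ref{cor:C1}, this gives the boundary growth theorem of \cite{DHMT} with $\kappa_n\omega+C\omega^2$ in place of $C\omega$. Under \eqref{eq:diniedge}, it gives that theorem with no exponential factor, for an arbitrary Lipschitz $\Gamma$; see Section~\ref{sec:hopf}.

\begin{remark}[Scope]
The criterion furnished by Theorem~\ref{th:series} is recursive rather than in closed form. For slits that are not $C^1$ at the origin and have $\cN(0,1)=\infty$ for every extension, we obtain the estimate \eqref{eq:main}, but no necessary and sufficient condition.
\end{remark}

\subsection{Key ideas of the proof}

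We straighten the edge and leave the slit curved. A function that vanishes on the slit can then be continued around the edge with a change of sign. On the sphere, the lowest eigenvalue for such antiperiodic functions corresponds to homogeneity $\frac12$, and its eigenfunctions are the rotations of $U_0$. So every slit produces a nonnegative \emph{deficit} over this eigenvalue.

A trace inequality shows that the total deficit of any normalized function vanishing on the slit is at least a multiple of $\cW$. A test function shows that this size is attained. We transfer the first fact to $u$ through a differential inequality for its frequency, and the second through a Picone identity. The straightening perturbs the equation, and to first order the perturbation is a divergence whose flux through the edge is a multiple of $\cL$.

For Theorem~\ref{th:series}, we treat the local growth exponent as an unknown. It solves a polynomial fixed point equation, so it depends analytically on the coefficients.

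\subsection{Historical comments}

Expansions at $C^{1,\alpha}$ edges were obtained by Kondrat'ev and Nikishkin \cite{KN} and by De Silva and Savin \cite{DS}; for conical points see Kriventsov and Li \cite{KL}. The closest work to ours is \cite{DHMT}, from which we also borrow mollification at the scale of the distance to the slit.

For $n=2$, conformal methods are available. The upper bound is then Beurling's, the sufficiency of the square Dini condition follows from Warschawski's distortion estimates \cite{W}, and there are criteria in terms of extremal length due to Rodin--Warschawski and Jenkins--Oikawa; see \cite{GM}. In thick domains with small Lipschitz constant, Kozlov and Maz'ya \cite{KM03,KM05} proved asymptotic formulas with an explicit linear term and a quadratic error. Estimate \eqref{eq:C1} is the counterpart for slits, and the splitting along the first eigenfunction in Section~\ref{sec:series} follows their idea. The linear term in \eqref{eq:C1} is a scalar analogue of Rice's formula \cite{R} for a perturbed crack front, which was carried to second order in \cite{LPFL}.

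The differential inequality in Section~\ref{sec:lower} is a form of Carleman's method (see \cite{GM}). Spherical eigenvalue deficits are related to square functions in the work of Fleschler, Tolsa and Villa \cite{FTV}. The link between slits and antiperiodic functions is familiar from magnetic operators with half-integer flux \cite{HHOO}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects notation and auxiliary results. Section~\ref{sec:profiles} relates $\cW$, $\cL$ and $\cN$ to quadratic forms on the sphere. Section~\ref{sec:lip} contains the proofs of Theorem~\ref{th:main}, Corollary~\ref{cor:hopf} and Theorem~\ref{th:inhom}. Section~\ref{sec:C1} treats $C^1$ slits.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and setting}

Unless stated otherwise, constants depend only on $n$, $L$ and $\|\nabla V\|_\infty$, and $\asymp$ means comparability up to such constants. We use the coordinates $t=\log|x|$ and $\sigma=x/|x|=(\sigma_y,\sigma_z)\in\Sp=\Sp^{n-1}$, and write
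\[
Df=|x|\nabla f=f_t\,\sigma+\nabla_\sigma f .
\]
The norm of $L^2(\Sp)$ is $\|\cdot\|$, and unlabelled double integrals are taken with respect to $d\sigma\,dt$. Given $\rho<r$, we set $J=(\log\rho,\log r)$ and omit the arguments $(\rho,r)$.

We also consider equations $\dv(A\nabla v)=0$, with $A$ symmetric, measurable and uniformly elliptic. A \emph{solution in $B_R$} is then a function $v\in H^1_{\rm loc}(B_R)\cap C(B_R)$ that vanishes on the slit and solves the equation weakly away from it. In the coordinates $(t,\sigma)$ the equation reads
\begin{equation}\label{eq:weak}
\iint e^{(n-2)t}\,A\,Dv\cdot D\varphi=0 .
\end{equation}
We freely use the Caccioppoli inequality and the De Giorgi--Nash--Moser estimates, which hold up to the slit.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:bhp}
Let $v$ be a positive solution in $B_R$ for a Lipschitz slit domain, and let $d$ be the distance to the slit. There are $C,\alpha>0$, depending on $n$, $L$ and the ellipticity, such that the following hold for $r\le R/C$.
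\begin{enumerate}
\item[(i)] $C^{-1}(d(x)/r)^Cv(r\be)\le v(x)\le Cv(r\be)$ for $x\in B_{3r}$.
\item[(ii)] If $\tilde v$ is a solution in $B_r$ with $|\tilde v|\le v(r\be)$, there is $a\in[-C,C]$ such that $|\tilde v/v-a|\le C(|x|/r)^\alpha$ in $\Omega\cap B_{r/C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Flatten the slit by a bi-Lipschitz map, and then halve the argument of $z$. The composition maps $\Omega$ onto a half-space, and its differential is bounded with bounded inverse. It changes $|x|$ and the distance to the boundary by bounded factors. The statements become the Harnack chain inequality, the Carleson estimate and the boundary Harnack principle for a divergence form equation in a half-ball; see \cite{CFMS} and \cite[Chapter 11]{CS}. For (ii), write $\tilde v$ as a difference of two nonnegative solutions.
\end{proof}

Write $z=|z|e^{i\vartheta}$ with $\vartheta\in\R$. A function of $(y,|z|,\vartheta)$ is \emph{antiperiodic} if it changes sign under $\vartheta\mapsto\vartheta+2\pi$. The product of two such functions is single-valued, so it can be integrated over $\Sp$. Set
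\[
\phi_\beta=c_n|\sigma_z|^{1/2}\cos\frac{\vartheta-\beta}2,\qquad c_n^2=\frac{2(n-1)}{\pi|\Sp^{n-2}|},\qquad \mu_0=\tfrac12\big(n-\tfrac32\big).
\]
Since $\int_\Sp|\sigma_z|=\pi|\Sp^{n-2}|/(n-1)$, we have $\|\phi_\beta\|=1$. The functions $\phi_\beta$ form the unit circle of a two-dimensional space $\mathcal V$.

\begin{lemma}\label{lem:gap}
The space of antiperiodic $f$ with $\nabla_\sigma f\in L^2(\Sp)$ embeds compactly in $L^2$, and on this space
\begin{equation}\label{eq:hardy}
\big\|f/|\sigma_z|\big\|\le2\|\nabla_\sigma f\| .
\end{equation}
The form $\mathfrak q(f)=\|\nabla_\sigma f\|^2-\mu_0\|f\|^2$ is nonnegative and its kernel is $\mathcal V$. Consequently, there is $\mu_1>\mu_0$ such that $\|\nabla_\sigma f\|^2\ge\mu_1\|f\|^2$ for $f\perp\mathcal V$.
\end{lemma}

\begin{proof}
Expand $f=|\sigma_z|^{1/2}\sum_{k\in\mathbb Z+1/2}g_ke^{ik\vartheta}$, with $g_k$ independent of $\vartheta$. Since $|k|\ge\frac12$, we get \eqref{eq:hardy}. It follows that functions vanishing near $\{\sigma_z=0\}$ are dense and, by Rellich's theorem, that the embedding is compact. As $\sqrt z$ is harmonic, $|\sigma_z|^{1/2}e^{i\vartheta/2}$ is a spherical eigenfunction with eigenvalue $\mu_0$. Integration by parts therefore gives
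\[
\mathfrak q(f)=\sum_k\int_\Sp\Big(|\sigma_z||\nabla_\sigma g_k|^2+\big(k^2-\tfrac14\big)\frac{|g_k|^2}{|\sigma_z|}\Big).
\]
This vanishes exactly when $g_{\pm1/2}$ are constant and the other $g_k$ are zero.
\end{proof}

Let $\Sigma=\Sp\setminus\cH$. On $\Sigma$ we take $|\vartheta|<\pi$, so that $\phi_0=c_nU_0>0$.

\begin{lemma}\label{lem:poincare}
\textup{(i)} If $g$ is bounded and locally Lipschitz on $\Sp\setminus\{\sigma_z=0\}$, then
\[
\inf_{a\in\R}\int_\Sp\frac{|g-a|^2}{|\sigma_z|}\le C\int_\Sp|\sigma_z||\nabla_\sigma g|^2 .
\]
\textup{(ii)} If $I$ is a bounded interval and $g\in H^1_{\rm loc}(I\times\Sigma)$, then
\[
\inf_{a\in\R}\iint_{I\times\Sigma}\phi_0^2|g-a|^2\le C(n,|I|)\iint_{I\times\Sigma}\phi_0^2|Dg|^2 .
\]
\end{lemma}

\begin{proof}
For (i), use the Poincar\'e inequality on the connected set $\{|\sigma_z|>\frac14\}$, together with Hardy's inequality $\int_0^{1/2}g^2\le C\int_0^{1/2}\tau^2(g')^2+C\int_{1/4}^{1/2}g^2$ in the variable $\tau=|\sigma_z|$.

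For (ii), we may assume by truncation that $g$ is bounded. The first Dirichlet eigenvalue of $\Sigma$ is simple and isolated, with eigenfunction $\phi_0$. Applying the spectral gap to $\phi_0g$ gives $\|\phi_0(g-\bar g)\|\le C\|\phi_0\nabla_\sigma g\|$, where $\bar g(t)=\int_\Sigma\phi_0^2g$. It remains to note that $|\bar g'|\le\|\phi_0g_t\|$.
\end{proof}

\section{Coordinates and profiles in Lipschitz slit domains}\label{sec:profiles}

\subsection{Straightening the edge}

The function $h$ in \eqref{eq:theta} is Lipschitz, $h(y,0)=0$, and $|\partial_sh|\le\frac12+\frac32L$. Hence
\begin{equation}\label{eq:thetabounds}
|\theta|\le\theta_0:=\arctan\big(\tfrac12+\tfrac32L\big),\qquad |\nabla\theta|\le C/s .
\end{equation}
In particular, the integrand of the outer integral in $\cW$ is at most $C|w|^{1-n}$. So multiplying $\rho$ or $r$ by a constant changes $\cW$, $\cN$ and $\cL$ by bounded amounts.

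Let $\theta_1=\frac12(\theta_0+\frac\pi2)$ and $S(z)=\max\{-\Re z,\,|z|\cos\theta_1\}$. The function $S$ is $1$-Lipschitz, homogeneous of degree one and comparable to $|z|$. It equals $-\Re z$ in the sector $|\arg(-z)|\le\theta_1$. Define
\[
w(x)=(y,S(z)),\qquad \bV(x)=\big(0,V(w(x))\big)\in\R^{n-2}\times\mathbb C,\qquad \Phi(x)=x+\bV(x).
\]
As $\bV$ is $\frac12$-Lipschitz in $z$, the map $\Phi$ is a bi-Lipschitz homeomorphism of $\R^n$ fixing the origin. For each $y$, the function $s\mapsto\Re V(y,s)-s$ is a bijection from $[0,\infty)$ onto $(-\infty,\gamma(y)]$. By \eqref{eq:theta}, it follows that $\cS=\Phi(\cS_1)$, where
\[
\cS_1=\{(y,-s-ih(y,s)):s\ge0\}
\]
is a Lipschitz slit with a straight edge. Let $\Omega_1=\R^n\setminus\cS_1$ and $d=\dist(\cdot,\cS_1)$.

If $u$ is a solution, then $v=u\circ\Phi$ solves $\dv(A\nabla v)=0$ in $\Omega_1$ near the origin, where $A=\det(\nabla\Phi)\,\nabla\Phi^{-1}\nabla\Phi^{-T}$. We have
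\begin{equation}\label{eq:B}
B:=A-I=(\dv\bV)I-\nabla\bV-\nabla\bV^T+O(|\nabla\bV|^2).
\end{equation}
To measure this perturbation, set
\[
b(t)^2=\int_\Sp\frac{|\nabla\bV(e^t\sigma)|^2}{|\sigma_z|}\,d\sigma,\qquad \bar b(t)=\int_{-\infty}^te^{\tau-t}b(\tau)\,d\tau .
\]
Both functions are bounded, since $|\sigma_z|^{-1}$ is integrable. By homogeneity, $S$ pushes the measure $dz/|z|$ forward to a multiple of $ds$. Also $|w(x)|\asymp|x|$. These facts and Jensen's inequality give the first estimate below, and the second follows by integrating $\nabla\bV$ along rays:
\begin{equation}\label{eq:b}
\int_J(b^2+\bar b^2)\,dt\le C(1+\cN),\qquad \int_\Sp\frac{|\bV(e^t\sigma)|}{|\sigma_z|}\,d\sigma\le Ce^t\,\bar b(t).
\end{equation}

\subsection{The deficit of a profile}

A \emph{profile} is a continuous function $\psi(t,\sigma)$ of class $H^1_{\rm loc}$ that vanishes on $\cS_1$ and satisfies
\[
0\le\psi\le C,\qquad \|\psi(t,\cdot)\|=1\quad\text{for all }t .
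\]
On $\Omega_1$ there is a continuous branch $\vartheta$ of $\arg z$ with $\vartheta(\be)=0$. Using this branch, we extend $\psi$ to an antiperiodic function. The extension is still in $H^1_{\rm loc}$, because $\psi$ vanishes on $\cS_1$. The \emph{deficit} of $\psi$ is
\[
\cD(t)=\mathfrak q(\psi(t))+\|\psi_t(t)\|^2\ge0 .
\]
Decompose $\psi(t)=k\phi_\beta+\psi^\perp$, with $k=k(t)\in[0,1]$, $\beta=\beta(t)$ and $\psi^\perp\perp\mathcal V$. Since $1-k\le1-k^2=\|\psi^\perp\|^2\le1$, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:close}
\|\psi^\perp\|_{H^1(\Sp)}+(1-k^2)+\|\psi-\phi_\beta\|_{H^1(\Sp)}\le C\sqrt\cD,\qquad |\psi^\perp|\le C .
\end{equation}

\begin{lemma}\label{lem:trace}
Every profile satisfies
\[
\cW+\int_J\Big(|e^{i\beta(t)}-\nu(e^t)|^2+\Big|\frac d{dt}\theta_*(e^t)\Big|^2\Big)dt\le C+C\int_J\cD\,dt .
\]
\end{lemma}

\begin{proof}
We show that, for a suitable constant $T$ and a.e.\ $t$,
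\begin{equation}\label{eq:tracepoint}
\cW(e^t,2e^t)+|e^{i\beta(t)}-\nu(e^t)|^2+\Big|\frac d{dt}\theta_*(e^t)\Big|^2\le C\cD^*,\qquad \cD^*:=\cD(t)+\int_{t-T}^{t+T}\cD .
\end{equation}
The left side is bounded. So the lemma follows by integrating over those $t\in J$ that are at distance more than $T$ from the endpoints. For the same reason, we may assume that $\cD^*$ is small. By scaling we take $t=0$, and we write $\beta=\beta(0)$.

For $|\tau|<T$ we have $\|\psi(\tau)-\psi(0)\|^2\le T\cD^*$. By \eqref{eq:close} and the equivalence of norms on $\mathcal V$,
\[
\|\psi(\tau)-\phi_\beta\|^2_{H^1(\Sp)}\le C\cD(\tau)+C\cD^* .
\]
Set $G=(\psi-\phi_\beta)/(c_n|\sigma_z|^{1/2})$ in $\Omega_1$. Using \eqref{eq:hardy}, we obtain
\begin{equation}\label{eq:G}
\int_{\Omega_1\cap\{e^{-T}<|x|<e^T\}}\Big(|z||\nabla G|^2+\frac{G^2}{|z|}\Big)dx\le C\cD^* .
\end{equation}
On the upper side of $\cS_1$ we have $\psi=0$ and $\vartheta=\pi+\theta(w)$. The trace of $G$ there is thus
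\[
G_0(w)=\sin\frac{\theta(w)-\beta}2 .
\]

Cover $\R^{n-1}_+\cap\{1<|w|<2\}$ by Whitney balls $B(w_j,s_j/10)$ centered in this set, so that the balls $B_j=B(w_j,3s_j/4)$ have bounded overlap. The boxes
\[
R_j=\{(y,-s-ih(y,s)+i\tau):(y,s)\in B_j,\ 0<\tau<s_j\}\subset\Omega_1
\]
are uniformly bi-Lipschitz to cylinders and have bounded overlap. On $R_j$ we have $|z|\asymp s_j$ and $|x|\asymp1$, and the latter fixes $T$. The trace theorem $H^1\to H^{1/2}$, rescaled, gives
\[
\int_{B_j}G_0^2+s_j\iint_{B_j\times B_j}\frac{|G_0(w)-G_0(w')|^2}{|w-w'|^n}\,dw'\,dw\le C\int_{R_j}\Big(s_j|\nabla G|^2+\frac{G^2}{s_j}\Big).
\]
By \eqref{eq:G}, the sum of the left sides is at most $C\cD^*$.

Changing the sign of $G_0$ if necessary, we may assume $|\beta|\le\pi$. Then $|\theta-\beta|\le3\pi/2$, so $|\theta-\beta|\le C|G_0|$ and $\int_{1<|w|<2}|\theta-\beta|^2\le C\cD^*$. Since
\[
\theta_*(1)-\beta=\int\eta\,(\theta-\beta)\,dw,\qquad \theta_*'(1)=-\int\dv(w\eta)\,(\theta-\beta)\,dw,
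\]
this bounds the last two terms on the left of \eqref{eq:tracepoint}. It also shows that $|\beta|\le\pi/2$ when $\cD^*$ is small. Then $\theta\mapsto\sin\frac{\theta-\beta}2$ is uniformly bi-Lipschitz on $[-\theta_0,\theta_0]$. Every pair $(w,w')$ occurring in $\cW(1,2)$ lies in some $B_j\times B_j$, and hence $\cW(1,2)\le C\cD^*$.
\end{proof}

The next lemma shows that this estimate is attained.

\begin{lemma}\label{lem:test}
There is a profile $\psi\asymp|\sigma_z|^{1/2}d/|z|$ with $\cD\le C$ and $\int_J\cD\,dt\le C(1+\cW)$.
\end{lemma}

\begin{proof}
Let $\alpha=\arg(-z)\in(-\pi,\pi]$ and $w=w(x)$. We first note that in $\Omega_1$,
\begin{equation}\label{eq:angle}
\pi-|\vartheta-\theta(w)|\asymp|\alpha-\theta(w)|\asymp d/|z| .
\end{equation}
If $|\alpha|\le\theta_1$, the first two quantities are equal, and they are comparable to $|x_n+h(w)|/s\asymp d/|z|$. Otherwise, all three are comparable to $1$.

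Let $\eta_0$ be a standard mollifier in the unit ball of $\R^{n-1}$, and let $\tau=\delta d(x)$. We choose the constant $\delta$ so small that $\tau\le S(z)/2$, and set
\[
\tilde\theta(x)=\int\eta_0(\xi)\,\theta(w+\tau\xi)\,d\xi,\qquad f=|\sigma_z|^{1/2}\cos\frac{\vartheta-\tilde\theta}2 .
\]
By \eqref{eq:thetabounds}, $\tilde\theta$ is locally Lipschitz in $\{z\ne0\}$, with $|\nabla\tilde\theta|\le C/|z|$ and $|\tilde\theta-\theta(w)|\le C\delta d/|z|$. For small $\delta$, \eqref{eq:angle} then gives $f\asymp|\sigma_z|^{1/2}d/|z|$ in $\Omega_1$. So $\|f(t)\|\asymp1$, and $\psi=f/\|f(t)\|$ is a profile.

For every $a\in\R$ we have $\mathfrak q(f)=\mathfrak q(f-\phi_a/c_n)$, and
\[
|\nabla_\sigma(f-\phi_a/c_n)|\le C|\sigma_z|^{-1/2}|\tilde\theta-a|+C|\sigma_z|^{1/2}|\nabla_\sigma\tilde\theta| .
\]
Moreover, $\|\psi_t\|\le C\|f_t\|$. By Lemma~\ref{lem:poincare}(i), $\cD\le C\int_\Sp|\sigma_z||D\tilde\theta|^2\le C$, and
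\begin{equation}\label{eq:Dtest}
\int_J\cD\,dt\le C\int_{\rho<|x|<r}\frac{|z|\,|\nabla\tilde\theta|^2}{|x|^{n-1}}\,dx .
\end{equation}
The derivatives of the mollifying kernel with respect to its center and its radius have mean zero. Therefore
\[
|\nabla\tilde\theta(x)|^2\le C\tau^{-n-1}\int_{|w'-w|<\tau}|\theta(w')-\theta(w)|^2\,dw' .
\]
Insert this in \eqref{eq:Dtest} and use the coordinates $(w,\alpha)$, in which $dx\asymp s\,dw\,d\alpha$. By \eqref{eq:angle}, $\tau\asymp s|\alpha-\theta(w)|$, so
\[
\int\tau^{-n-1}\mathbf 1_{\{\tau>|w-w'|\}}\,s\,d\alpha\le C|w-w'|^{-n}\,\mathbf 1_{\{|w-w'|<s/2\}} .
\]
This bounds \eqref{eq:Dtest} by $C\cW(\rho/C,Cr)\le C(1+\cW)$.
\end{proof}

\subsection{The contribution of the edge}

For a profile $\psi$, define
\[
X=D\psi+\tfrac12\psi\sigma,\qquad X^*=X-(n-1)\psi\sigma,\qquad \cF(t)=\int_\Sp AX\cdot X^* .
\]
Since $\int_\Sp\psi\psi_t=0$, we have $\int_\Sp X\cdot X^*=\cD$. Let $X_\beta,X_\beta^*$ be the corresponding fields for the $t$-independent function $\phi_\beta$, and set
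\[
\cF_1(t,\beta)=\int_\Sp BX_\beta\cdot X^*_\beta,\qquad \cF_1(t)=\cF_1(t,\beta(t)).
\]
These fields and their $\beta$-derivatives are $O(|\sigma_z|^{-1/2})$. Hence
\begin{equation}\label{eq:F1bounds}
\|B\|+\|BX_\beta\|+\|BX^*_\beta\|+|\cF_1(t,\beta)|+|\partial_\beta\cF_1(t,\beta)|\le Cb(t).
\end{equation}

\begin{lemma}\label{lem:expansion}
For every profile and a.e.\ $t$,
\[
c\cD-Cb^2\le\cF-\cF_1\le C\cD+Cb^2 .
\]
\end{lemma}

\begin{proof}
Let $Y=\nabla_\sigma\psi^\perp+\psi_t\sigma$. Then $\cD=\|Y\|^2-\mu_0\|\psi^\perp\|^2\asymp\|Y\|^2$, and
\[
X=kX_\beta+Y+\tfrac12\psi^\perp\sigma,\qquad X^*=kX_\beta^*+Y-(n-\tfrac32)\psi^\perp\sigma .
\]
Expand $\cF=\cD+\int_\Sp BX\cdot X^*$. By \eqref{eq:close} and \eqref{eq:F1bounds}, which also give $\|\psi^\perp B\|\le Cb$, we find
\[
\cF-\cF_1=\int_\Sp AY\cdot Y-\mu_0\|\psi^\perp\|^2+O(b\sqrt\cD).
\]
The upper bound follows. So does the lower bound when $b$ exceeds a fixed $b_0>0$, by ellipticity and because $\|\psi^\perp\|^2\le1\le b^2/b_0^2$.

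Now fix $\mu\in(\mu_0,\mu_1)$. We claim that $\int_\Sp AY\cdot Y\ge\mu\|\psi^\perp\|^2$ if $b\le b_0$ and $b_0$ is small. Otherwise there are uniformly elliptic matrices $A_j\to I$ in $L^2(\Sp)$, antiperiodic $f_j\perp\mathcal V$ with $\|f_j\|=1$, and fields $Y_j$ with tangential part $\nabla_\sigma f_j$, such that $\|A_j^{1/2}Y_j\|^2<\mu$. Along a subsequence, $f_j\to f$ strongly and $Y_j\rightharpoonup Y_\infty$ weakly in $L^2$. As $A_j^{1/2}\to I$ boundedly in measure, also $A_j^{1/2}Y_j\rightharpoonup Y_\infty$. Then $\mu_1\le\|\nabla_\sigma f\|^2\le\|Y_\infty\|^2\le\mu$, a contradiction.

The claim gives $\int_\Sp AY\cdot Y-\mu_0\|\psi^\perp\|^2\ge(1-\mu_0/\mu)\int_\Sp AY\cdot Y\ge c\cD$. Young's inequality finishes the proof.
\end{proof}

Let $\ell(t)$ be the density of $\cL$, that is, $\cL(\rho,r)=\int_J\ell\,dt$.

\begin{lemma}\label{lem:flux}
There is a locally absolutely continuous function $\cI(t)$ with $|\cI|\le C\bar b$ such that, for every profile and every $\eps\in(0,1)$,
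\[
\int_J\big|\cF_1-(n-1)\ell-\cI'\big|\,dt\le\eps\int_J\cD\,dt+\frac C\eps(1+\cN).
\]
\end{lemma}

\begin{proof}
The function $U=|x|^{1/2}\phi_\beta=c_n\Re\sqrt{e^{-i\beta}z}$ and its Kelvin transform $U^*=|x|^{1-n}U$ are antiperiodic and harmonic in $\{z\neq0\}$. So the tensor
\[
\mathsf T_\beta=(\nabla U\cdot\nabla U^*)I-\nabla U\otimes\nabla U^*-\nabla U^*\otimes\nabla U
\]
is single-valued and divergence free there. It satisfies $|\mathsf T_\beta|+|\partial_\beta\mathsf T_\beta|\le C|z|^{-1}|x|^{1-n}$. Let $\mathsf T(x)=\mathsf T_{\theta_*(|x|)}(x)$. As $\nabla U=|x|^{-1/2}X_\beta$ and $\nabla U^*=|x|^{1/2-n}X^*_\beta$, formula \eqref{eq:B} gives
\begin{equation}\label{eq:F1T}
\cF_1(t,\theta_*(e^t))=e^{nt}\int_\Sp\mathsf T:\nabla\bV+O(b^2).
\end{equation}

We apply the divergence theorem to $\mathsf T\bV$ in an annulus $\{r_1<|x|<r_2\}$ from which a thin tube $\{|z|\le\delta\}$ is removed. (For $n=2$ the tube does not meet the annulus, and $\ell=0$.) Near the axis,
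\[
\mathsf T_\beta=|y|^{1-n}\big(|\nabla U|^2I-2\nabla U\otimes\nabla U\big)+O(1).
\]
Regard $\nabla U$ as a complex number $p$, so that $p^2=c_n^2e^{i\beta}/(4\bar z)$. The matrix in parentheses acts on $\mathbb C$ by $\xi\mapsto-p^2\bar\xi$. It therefore sends the outer normal $-z/|z|$ to $c_n^2e^{i\beta}/(4|z|)$. On the axis, $\bV=(0,\zeta(y))$. Consequently, as $\delta\to0$, the flux through the tube tends to
\[
\frac{\pi c_n^2}2\int_{r_1<|y|<r_2}\frac{\nu(|y|)\cdot\zeta(y)}{|y|^{n-1}}\,dy=(n-1)\,\cL(r_1,r_2).
\]

Let $\cI(t)$ be the flux of $\mathsf T\bV$ through the sphere $\{|x|=e^t\}$. By \eqref{eq:b}, $|\cI|\le C\bar b$. Also $|\dv\mathsf T|\le C|\theta_*'(|x|)|\,|z|^{-1}|x|^{1-n}$. Since $r_1,r_2$ are arbitrary, $\cI$ is locally absolutely continuous, and for a.e.\ $t$,
\[
e^{nt}\int_\Sp\mathsf T:\nabla\bV=(n-1)\ell+\cI'+O\Big(\bar b\,\Big|\frac d{dt}\theta_*(e^t)\Big|\Big).
\]
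Finally, $\cF_1(t,\beta)$ is $2\pi$-periodic in $\beta$, so \eqref{eq:F1bounds} gives $|\cF_1(t)-\cF_1(t,\theta_*(e^t))|\le Cb\,|e^{i\beta(t)}-\nu(e^t)|$. Combine these estimates with \eqref{eq:F1T} and integrate over $J$. The lemma follows from Young's inequality, \eqref{eq:b} and Lemma~\ref{lem:trace}.
\end{proof}

\section{Boundary behavior in Lipschitz slit domains}\label{sec:lip}

In the proof of Theorem~\ref{th:main}, $u$ is a positive solution and $v=u\circ\Phi$. We choose $r_0$ so small that Lemma~\ref{lem:bhp} applies to $u$ and $v$ at all scales up to a large constant times $r_0$. In particular, $v(r\be)\asymp u(r\be)$ at those scales.

\subsection{Proof of Theorem~\ref{th:main}: the lower bound}\label{sec:lower}

Set
\[
H(t)=\int_\Sp v^2,\qquad \psi=\frac v{\sqrt H},\qquad \lambda=\frac{H'}{2H}-\frac12,\qquad N(t)=\frac{e^{(2-n)t}}{H(t)}\int_{B_{e^t}}A\nabla v\cdot\nabla v .
\]
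By Lemma~\ref{lem:bhp}(i), $\sqrt{H(t)}\asymp v(e^t\be)$ and $\psi$ is a profile. Together with Caccioppoli's inequality, the same lemma gives $0\le N\le C$. Thus
\begin{equation}\label{eq:Glambda}
\cG=\int_J\lambda\,dt+O(1),\qquad P:=N+n-\tfrac32\asymp1 .
\end{equation}

\textbf{Step 1: the equation for the frequency.}
Let $\cR=\cD+\lambda^2$ and $\Xi=Dv/\sqrt H=X+\lambda\psi\sigma$. Note that $\|\Xi\|^2=\cD+\mu_0+(\lambda+\frac12)^2$. Testing the equation with radial multiples of $v$ shows that $N=\int_\Sp\psi\,A\Xi\cdot\sigma$ for a.e.\ $t$. Differentiating the definition of $N$ gives
\begin{equation}\label{eq:Nprime}
N'=\int_\Sp A\Xi\cdot\Xi-(n-1+2\lambda)N .
\end{equation}
Since $\Xi-(n-1+\lambda)\psi\sigma=X^*$, the right side equals $\int_\Sp A\Xi\cdot X^*-\lambda N$. Moreover, $\int_\Sp\psi\,\sigma\cdot X^*=\frac32-n$ and $\int_\Sp\psi\,\sigma\cdot\Xi=\frac12+\lambda$. Therefore
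\begin{equation}\label{eq:P}
P'=\cF-\lambda P+\lambda\eps_1,\qquad P-(n-1)=\lambda+\eps_2,
\end{equation}
where $\eps_1=\int_\Sp\psi\,B\sigma\cdot X^*$ and $\eps_2=\int_\Sp\psi\,B\sigma\cdot\Xi$. These errors satisfy $|\eps_1|+|\eps_2|\le Cb(1+\sqrt\cR)$.

\textbf{Step 2: a differential inequality.}
We claim that, for a.e.\ $t$,
\begin{equation}\label{eq:riccati}
c\cR-Cb^2\le\lambda-\Big(\frac{n-1}P\Big)'-\frac{\cF_1}{n-1}\le C\cR+Cb^2 .
\end{equation}
Indeed, \eqref{eq:P} gives
\[
\lambda-\Big(\frac{n-1}P\Big)'=\frac{\lambda(\lambda+\eps_2)}P+\frac{n-1}{P^2}(\cF+\lambda\eps_1),\qquad \Big|\frac{n-1}{P^2}-\frac1{n-1}\Big|\le C|\lambda+\eps_2| .
\]
As $|\cF_1|\le Cb\le C$, the middle term of \eqref{eq:riccati} equals
\[
\frac{\lambda^2}P+\frac{n-1}{P^2}(\cF-\cF_1)+O\big(b^2+b\sqrt\cR+b\cR\big).
\]
Lemma~\ref{lem:expansion} now yields the upper bound. It also yields the lower bound when $b\le b_1$, for a small constant $b_1$. When $b>b_1$, we use \eqref{eq:Nprime} and ellipticity instead. They give $P'\ge c\cR-C$, so the middle term is at least $c\cR-C\ge c\cR-Cb^2/b_1^2$.

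\textbf{Step 3: integration.}
Integrate \eqref{eq:riccati} over $J$, and apply Lemma~\ref{lem:flux} with a small $\eps$. Since $1/P$ and $\cI$ are bounded, \eqref{eq:Glambda} gives
\begin{equation}\label{eq:lowerR}
\cG-\cL\ge c\int_J\cR\,dt-C(1+\cN).
\end{equation}
By Lemma~\ref{lem:trace}, this proves the first inequality in \eqref{eq:main}.

\subsection{Proof of Theorem~\ref{th:main}: the upper bound}

In this subsection $\psi$ is the profile of Lemma~\ref{lem:test}, and $\cD,\cF,X,X^*$ refer to it. Thus $\cD$, $\cF$ and $\|X\|$ are bounded. Set
\[
\tilde v=v+v(\rho\be),\qquad g=\log\frac{\tilde v}{e^{t/2}\psi},\qquad Z=\psi\,Dg=\frac{\psi\,Dv}{\tilde v}-X .
\]
Because of the added constant, $Z$ is square integrable and $\psi g$ is bounded on bounded ranges of $t$. We write $\|Z\|_I$ for the norm in $L^2(I\times\Sp)$.

\textbf{Step 1: a Picone identity.}
Let $\chi(t)\ge0$ be smooth and compactly supported. The function $\varphi=\chi e^{(2-n)t}\psi^2/\tilde v$ is admissible in \eqref{eq:weak}, and
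\[
e^{(n-2)t}D\varphi=\frac\psi{\tilde v}\big(\chi'\psi\sigma+\chi(X^*-Z)\big).
\]
By the symmetry of $A$, \eqref{eq:weak} becomes
\begin{equation}\label{eq:picone}
\iint\chi\,AZ\cdot Z+(n-1)\iint\chi\psi\,AZ\cdot\sigma=\int\chi\cF\,dt+\iint\chi'\psi\,A(Z+X)\cdot\sigma .
\end{equation}
First take $\chi$ supported in an interval of length $3$, with $|\chi'|\le C\sqrt\chi$. Young's inequality shows that $\|Z\|_I\le C$ for every unit interval $I$.

Next take $\chi=1$ on $J$, decreasing monotonically to $0$ over the two adjacent unit intervals. Then \eqref{eq:picone} and \eqref{eq:b} give
\begin{equation}\label{eq:picone2}
c\|Z\|_J^2+(n-1)\iint\chi\psi^2g_t\le\int_J\cF\,dt+C(1+\cN)^{1/2}\|Z\|_J+C .
\end{equation}

\textbf{Step 2: recovering the loss.}
Integration by parts gives
\begin{equation}\label{eq:parts}
\iint\chi\psi^2g_t=-\iint\chi'\psi^2g-2\iint\chi\psi\psi_t\,g .
\end{equation}
By Lemma~\ref{lem:bhp}(i), on the outer and on the inner transition interval respectively,
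\[
g\ge\log\frac{v(r\be)}{\sqrt r}+C\log\frac d{|x|}-C,\qquad g\le\log\frac{v(\rho\be)}{\sqrt\rho}-\log\psi+C .
\]
The integrals of $\log(d/|x|)$ and $\psi^2\log\psi$ over these regions are bounded. As $\|\psi(t)\|=1$, the first term on the right of \eqref{eq:parts} is at least $\cG-C$.

For the second term, consider the bi-Lipschitz map $\Psi(y,z)=(y,z+ih(y,\max\{-\Re z,0\}))$. It sends $\Omega_1$ onto $\R^n\setminus\cH$, and it changes $|x|$, $|z|$ and the distance to the slit by bounded factors. Hence $\psi\asymp\phi_0(\Psi/|\Psi|)$. By Lemma~\ref{lem:poincare}(ii), for each unit interval $I$ there is $a_I$ with $\|\psi(g-a_I)\|_I\le C\|Z\|_{I^*}$. Here $I^*$ is a concentric interval of bounded length. Since $\int_\Sp\psi\psi_t=0$, we may replace $g$ by $g-a_I$ on $I$. Summing over a partition into unit intervals,
\[
\Big|\iint\chi\psi\psi_t\,g\Big|\le C\Big(1+\int_J\cD\,dt\Big)^{1/2}\big(1+\|Z\|_J\big).
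\]

\textbf{Step 3: conclusion.}
Insert these bounds in \eqref{eq:picone2}, and absorb $\|Z\|_J$ by Young's inequality. With Lemmas~\ref{lem:expansion} and~\ref{lem:flux}, we obtain
\[
(n-1)\cG\le\int_J\cF\,dt+C\Big(1+\cN+\int_J\cD\,dt\Big)\le(n-1)\cL+C\Big(1+\cN+\int_J\cD\,dt\Big).
\]
By Lemma~\ref{lem:test}, this proves the second inequality in \eqref{eq:main}.

\subsection{Proof of Theorem~\ref{th:main}: the asymptotic formula}

We return to the notation of Section~\ref{sec:lower}, and assume $\cW(0,1)+\cN(0,1)<\infty$. Integrability refers to a neighborhood of $t=-\infty$. By \eqref{eq:b}, $b\in L^2$, and so $\bar b\to0$ and $\cI\to0$. By \eqref{eq:lowerR} and the upper bound, $\cR\in L^1$.

It follows from \eqref{eq:P} that $P-(n-1)\in L^2$ and $|P'|\le C(\cR+b+|\lambda|)\in L^1+L^2$. Hence $P\to n-1$. By \eqref{eq:riccati} and Lemma~\ref{lem:flux},
\[
\lambda-\ell-\Big(\frac{n-1}P+\frac{\cI}{n-1}\Big)'\in L^1 .
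\]
So $\int_t^{\log r_0}(\lambda-\ell)$ converges as $t\to-\infty$. This means that $e^{-t/2}\sqrt{H(t)}\,e^{\cL(e^t,1)}$ has a finite positive limit.

By \eqref{eq:close} and Lemma~\ref{lem:trace}, the single-valued function $|\psi|-|\phi_{\theta_*(e^t)}|$ is square integrable in $(t,\sigma)$. It is uniformly continuous by the H\"older estimates for $v$. Therefore it tends to $0$ uniformly in $\sigma$, which proves \eqref{eq:asym} with $v$ in place of $u$.

Finally, $\bV$ is Lipschitz and $\bar b\to0$, so \eqref{eq:b} implies $\Phi(x)=x+o(|x|)$. The H\"older estimates then give $u(x)-v(x)=o(v(|x|\be))$, and \eqref{eq:asym} follows. \qed

\subsection{Proof of Corollary~\ref{cor:hopf}}\label{sec:hopf}

We use the extension
\[
V(y,s)=\Big(1-\frac s{2|\zeta(y)|}\Big)_+\zeta(y),
\]
with $V=0$ where $\zeta=0$. It vanishes outside $E=\{0<s\le2|\zeta(y)|\}$, and \eqref{eq:diniedge} gives
\begin{equation}\label{eq:bad}
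\int_{E\cap\{|w|<2\}}|w|^{1-n}\,dw<\infty .
\end{equation}
Thus $\cN(0,1)<\infty$, and $\cL(0,1)$ converges absolutely. In particular, $\cG\ge-C$, with $C$ depending also on the integral in \eqref{eq:diniedge}.

By \eqref{eq:thetabounds} and \eqref{eq:bad}, the pairs with $w\in E$ or $w'\in E$ contribute a finite amount to $\cW(0,1)$. Outside $E$ we have $\theta=-\arctan q$, and $q$ is bounded. So $\cW(0,1)<\infty$ is equivalent to \eqref{eq:criterion}.

If this holds, apply \eqref{eq:asym} and recall that $|\theta_*|\le\theta_0$. If it fails, then $\cG(\rho,r)\to\infty$ as $\rho\to0$ by \eqref{eq:main}, and Lemma~\ref{lem:bhp}(i) gives $u(x)=o(|x|^{1/2})$. \qed

\subsection{Proof of Theorem~\ref{th:inhom}}

By Lemma~\ref{lem:bhp}, $M$ takes comparable values at comparable scales. By the same lemma, every solution $\tilde u$ of the homogeneous problem in $B_s$, $s\le r_0$, satisfies
\begin{equation}\label{eq:decay}
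\|\tilde u\|_{L^\infty(B_\rho)}\le C\,\frac{M(\rho)}{M(s)}\,\|\tilde u\|_{L^\infty(B_s)},\qquad \rho\le s .
\end{equation}
We may assume $g(0)=0$ and $\rho\le r/2$. Let $r_j=2^{-j}r$, and choose $m\ge1$ with $r_{m+1}<\rho\le r_m$. For $j\ge1$, let $u_j$ be harmonic in $\Omega\cap B_{r_j}$, with boundary values $(|u|-K(r_j))_+\operatorname{sgn}u$. These values vanish on the slit. The maximum principle with right-hand side \cite[Theorem 8.16]{GT} gives $|u-u_j|\le CK(r_j)$ in $B_{r_j}$.

Write $u=u_1+\sum_{j=1}^{m-1}(u_{j+1}-u_j)+(u-u_m)$, and apply \eqref{eq:decay} to all the terms but the last. This yields
\[
\frac{\|u\|_{L^\infty(B_\rho)}}{M(\rho)}\le C\frac{\|u\|_{L^\infty(B_r)}}{M(r)}+C\sum_{j=1}^m\frac{K(r_j)}{M(r_j)} .
\]
As $K$ is nondecreasing, the $j$-th term of the sum is at most $C\int_{r_j}^{2r_j}(K/M)\,ds/s$. \qed

\section{Boundary behavior in $C^1$ slit domains}\label{sec:C1}

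\subsection{Proof of Corollary~\ref{cor:C1}}

After modifying $\gamma$ and $\Gamma$ away from the origin and rescaling, we may assume $L\le1$ and $\omega\le1$. Take $V(y,s)=\zeta(y)$. Then $h(y,s)=\Gamma(y,\gamma(y))-\Gamma(y,\gamma(y)-s)$, and near the origin
\[
|\nabla V|+|\theta|+s|\nabla\theta|\le C\omega(2|w|),\qquad |\nu(|y|)\cdot\zeta(y)-\gamma(y)|\le C|y|\,\omega(4|y|)^2 .
\]
Hence $\cW+\cN\le C+C\int_\rho^r\omega^2\,ds/s$, and $\cL$ differs from the integral in \eqref{eq:C1} by at most the same amount. So \eqref{eq:C1} follows from \eqref{eq:main}. The bound with $\kappa_n$ follows because $|\gamma(y)|\le|y|\,\omega(|y|)$. Since $\nu(r)\to1$, statement (i) follows from \eqref{eq:asym}. The sufficiency claims in (ii) and (iii) are contained in \eqref{eq:C1}, and it remains to give examples.

Let $\bar\omega(s)=s^{-1}\int_0^s\omega$. This function is nondecreasing, and $\frac12\omega(s/2)\le\bar\omega(s)\le\omega(s)$.

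For (ii), take $\Gamma=0$ and $\gamma(y)=\pm|y|\,\bar\omega(|y|)$ near the origin, so that $|\nabla\gamma|=\omega(|y|)$. The linear term in \eqref{eq:C1} equals
\[
\pm\kappa_n\int_\rho^r\bar\omega(s)\,\frac{ds}s=\pm\kappa_n\int_\rho^r\omega(s)\,\frac{ds}s+O(1).
\]
When $\omega$ is not Dini, the error in \eqref{eq:C1} is of lower order as $\rho\to0$.

For (iii), take $\gamma=0$, let $\Gamma=0$ for $x_{n-1}\ge0$, and set
\[
\Gamma(y,-s)=\tfrac12\,s\,\bar\omega(s)\sin(\log s)\qquad\text{for small }s>0 .
\]
Then $\Gamma$ is $C^1$, $|\nabla\Gamma|\le\omega(s)$, and $q=\frac12\bar\omega(s)\sin(\log s)$. Let $s_j=e^{-2\pi j}$. For $s_j<s<2s_j$ we have $\partial_sq\ge c\,\bar\omega(s_j)/s_j$. So the pairs of points in $\{|y|<s_j,\ s_j<s<2s_j\}$ contribute at least $c\,\bar\omega(s_j)^2$ to the integral in \eqref{eq:criterion}. If $\int_0\omega^2\,ds/s=\infty$, the sum over $j$ diverges, and Corollary~\ref{cor:hopf} gives $u(x)=o(|x|^{1/2})$. \qed

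\subsection{Proof of Theorem~\ref{th:series}}\label{sec:series}

We now flatten the whole slit, using the volume-preserving map
\[
\Phi_0(x)=\big(y,\ x_{n-1}+\gamma(y),\ x_n+\Gamma(y,x_{n-1}+\gamma(y))\big).
\]
It sends $\cH$ onto $\cS$. For a small $r_0$, let $B=\nabla\Phi_0^{-1}\nabla\Phi_0^{-T}-I$ in $B_{r_0}$, and $B=0$ elsewhere. Then $|B(x)|\le C\omega(2|x|)$ in $B_{r_0}$. We look for a solution of $\dv((I+B)\nabla v_*)=0$ of the form
\begin{equation}\label{eq:ansatz}
v_*=e^{t/2-\Lambda(e^t)}(\phi_0+\xi),\qquad \Lambda(e^t)=\int_t^{\log r_0}\lambda(\tau)\,d\tau .
\end{equation}
The unknown is $p=(\lambda,\xi)$, where $\lambda\in L^2_{\rm loc}(\R)$, and $\xi$ is of class $H^1$ on bounded ranges of $t$, vanishes on $\cH$, and satisfies $\xi(t,\cdot)\perp\phi_0$. Write $f=\phi_0+\xi$, and use test functions $e^{(3/2-n)t+\Lambda}\varphi$ in \eqref{eq:weak}. The equation becomes $\mathcal P(p,B)=0$, where
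\[
\langle\mathcal P(p,B),\varphi\rangle=\iint(I+B)\big(Df+(\tfrac12+\lambda)f\sigma\big)\cdot\big(D\varphi-(n-\tfrac32+\lambda)\varphi\sigma\big)
\]
for $\varphi\in H_0^1(\R\times\Sigma)$ with bounded support.

For $j\in\mathbb Z$ let $I_j=(j-1,j+1)$, and set
\[
|p|_j=\|\lambda\|_{L^2(I_j)}+\|\xi\|_{H^1(I_j\times\Sigma)},\qquad |B|_j=\|B\|_{L^\infty(I_j\times\Sigma)} .
\]
For a functional $F$, let $|F|_j$ be its norm in $H^{-1}(I_j\times\Sigma)$. In Steps 1 and 2 we allow complex values, with products extended bilinearly.

\textbf{Step 1: the linear problem.}
We have $\mathcal P(0,0)=0$. The linear part of $\mathcal P(\cdot,0)$ is given by
\[
\langle\mathcal Mp,\varphi\rangle=\iint\nabla_\sigma\xi\cdot\nabla_\sigma\varphi+(\xi_t+\tfrac12\xi)\big(\varphi_t-(n-\tfrac32)\varphi\big)+\lambda\phi_0\big(\varphi_t-(n-1)\varphi\big).
\]
This operator decouples. Against test functions $\varphi_0(t)\phi_0$ it acts as $\lambda\mapsto-\lambda'-(n-1)\lambda$, which is an isomorphism from $L^2(\R)$ onto $H^{-1}(\R)$. Against test functions orthogonal to $\phi_0$, only $\xi$ appears. The corresponding real quadratic form is $\iint|D\xi|^2-\mu_0\xi^2$, which is coercive by the spectral gap of $\Sigma$. So $\mathcal M$ is an isomorphism from $\{p:\sum_j|p|_j^2<\infty\}$ onto $H^{-1}(\R\times\Sigma)$.

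If $k(t)$ is bounded and $|k'|\le2\eps$, conjugation by $e^{k(t)}$ changes $\mathcal M$ by an operator of norm $O(\eps)$. Fix a small $\eps=\eps(n)$, take $k=2\eps\min\{|t-i|,R\}$, and let $R\to\infty$. This shows that $|\mathcal M^{-1}(\chi_iF)|_j\le Ce^{-2\eps|i-j|}|F|_i$, where $\chi_i=\chi_0(\cdot-i)$ is a smooth partition of unity subordinate to $\{I_i\}$. Hence $\mathcal KF=\sum_i\mathcal M^{-1}(\chi_iF)$ is a right inverse of $\mathcal M$ on functionals with $\sup_i|F|_i<\infty$, and
\begin{equation}\label{eq:K}
|\mathcal KF|_j\le C\sum_ie^{-2\eps|i-j|}|F|_i .
\end{equation}

\textbf{Step 2: the fixed point.}
The remainder $\mathcal Q(p,B)=\mathcal Mp-\mathcal P(p,B)$ is a polynomial. Each of its terms contains $B$, or at least two factors from $\lambda,\xi$. These terms are bounded in the local norms, because
\[
\|\lambda\xi\|_{L^2(I_j\times\Sigma)}\le\|\lambda\|_{L^2(I_j)}\sup_{t\in I_j}\|\xi(t)\|\le C\|\lambda\|_{L^2(I_j)}\|\xi\|_{H^1(I_j\times\Sigma)},
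\]
and likewise for $\lambda\varphi$. So, if $|B|_j,|\tilde B|_j\le\delta<1$ and $|p|_j,|\tilde p|_j\le\sqrt\delta$, then
\[
|\mathcal Q(p,B)-\mathcal Q(\tilde p,\tilde B)|_j\le C\sqrt\delta\,|p-\tilde p|_j+C|B-\tilde B|_j .
\]
Fix a small $\delta=\delta(n)$. For any matrix field with $\|B\|_\infty\le\delta$, the map $p\mapsto\mathcal K\mathcal Q(p,B)$ is a contraction of $\{\sup_j|p|_j\le\sqrt\delta\}$. Its fixed point $p[B]$ solves $\mathcal P(p,B)=0$. By \eqref{eq:K}, $\mathcal K$ is also bounded for the weighted norms $\sup_ie^{-\eps|i-j|}|\cdot|_i$, uniformly in $j$. Hence
\begin{equation}\label{eq:local}
|p[B]-p[\tilde B]|_j\le C\sup_ie^{-\eps|i-j|}|B-\tilde B|_i .
\end{equation}
The Picard iterates for $\tau B$ are polynomials in $\tau$, and they converge uniformly for $|\tau|\|B\|_\infty\le\delta$. So $p[\tau B]=\sum_{k\ge1}\tau^kp_k[B]$ is holomorphic in $\tau$. Its coefficients $p_k=(\lambda_k,\xi_k)$ are given recursively by
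\[
p_k=\mathcal K\Big(\text{coefficient of $\tau^k$ in }\mathcal Q\big(\tau p_1+\dots+\tau^{k-1}p_{k-1},\ \tau B\big)\Big).
\]
We define $\Lambda_k(\rho)=\int_{\log\rho}^{\log r_0}\lambda_k\,dt$.

\textbf{Step 3: the size of the terms.}
Choose $r_0$ so that our matrix satisfies $\|B\|_\infty\le\delta/2$. Let $B^i=B\mathbf 1_{\{t<i\}}$ and $\omega_i=\|B^i\|_\infty/\delta$. Then $\omega_i\le\frac12$, and $\omega_i\le C\omega(2e^i)$ for $e^i\le r_0$. Cauchy's estimates and \eqref{eq:local} give, for $i\ge j$,
\[
|p_k[B^j]|_j\le\omega_j^k,\qquad |p_k[B^{i+1}]-p_k[B^i]|_j\le Ce^{-\eps(i-j)}\omega_{i+1}^k .
\]
Since $B^i=B$ for large $i$, we may sum these bounds first in $i$ and then in $k$. For every $m\ge0$ we get
\begin{equation}\label{eq:tail}
\sum_{k>m}|p_k[B]|_j\le C\sum_{i\ge j}e^{-\eps(i-j)}\omega_i^{m+1}.
\end{equation}
With $m=0$, this shows that $\Lambda=\sum_k\Lambda_k$ converges absolutely, and that $|p[B]|_j\to0$ as $j\to-\infty$. If $\int_0\omega^{m+1}\,ds/s<\infty$, the right side of \eqref{eq:tail} is summable over $j\le0$. Then $\sum_{k>m}\Lambda_k(\rho)$ has a finite limit as $\rho\to0$. So the last assertion of the theorem follows from the first.

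\textbf{Step 4: end of the proof.}
Define $v_*$ by \eqref{eq:ansatz} with $p=p[B]$, which is real. By Step 3, the oscillation of $\Lambda(e^t)$ on $I_j$ tends to zero as $j\to-\infty$. The H\"older estimates on annuli show that $\xi$ is uniformly continuous. As $|p|_j\to0$, it follows that $\xi\to0$ uniformly in $\sigma$, that is,
\begin{equation}\label{eq:vstar}
v_*(x)=e^{-\Lambda(|x|)}\big(c_nU_0(x)+o(|x|^{1/2})\big),\qquad \Lambda(\rho)=o(|\log\rho|).
\end{equation}
In particular, $v_*$ is continuous and has finite energy near the origin, so it is a solution in $B_{r_0}$.

Let $u_+$ be a positive solution in $\Omega$, and let $v=u_+\circ\Phi_0$. By Lemma~\ref{lem:bhp}(ii), $v_*/v=a_*+O(|x|^\alpha)$ for some $a_*$. Both $v_*(\rho\be)$ and $v(\rho\be)$ are of the form $\rho^{1/2+o(1)}$, by \eqref{eq:vstar} and Corollary~\ref{cor:C1} respectively. Hence $a_*>0$.

For an arbitrary solution $u$, the quotient $(u\circ\Phi_0)/v$ also has a limit at the origin, by Lemma~\ref{lem:bhp}(ii). Therefore $u\circ\Phi_0=(a'+o(1))\,v_*$ for some $a'\in\R$. If $u$ is positive, we may take $u_+=u$, and then $a'=1/a_*>0$. Finally, $\Phi_0^{-1}(x)=x+o(|x|)$ and $U_0$ is $\frac12$-H\"older continuous. So \eqref{eq:vstar} gives the stated formula, with $a=c_na'$. \qed

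\end{document}
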